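\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsthm}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}

\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Lin}{\mathrm{Lin}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The Asymptotic Size of Optimal Generalized Covering Codes of Fixed Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K_t(n,R,q)$ be the minimum size of a $q$-ary code of length $n$ whose
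$t$-th covering radius is at most $R$, that is, the answer to the order-$t$
football-pool problem.  We determine this number up to a factor $1+o(1)$
for all fixed coprime $t$ and $R$, when $q$ is a power of two.  In the
binary case,
\[
K_t(n,R,2)=(1+o(1))\,\frac{2^n}{\bigl(\sigma\binom nR\bigr)^{1/t}},
\]
where $\sigma$ is the number of nonempty faces of the polytope of
nonnegative $t\times R$ matrices with row sums $R$ and column sums $t$.
For $t=1$ the polytope is a point, and the formula is the recent theorem
that binary covering codes of fixed radius are asymptotically perfect.  For
$t\geq2$ the optimum exceeds the sphere-covering bound by a constant factor,
and we show that every linear code exceeds the optimum by at least a further
constant factor.  Hence the product-form constraint and linearity, which by
a theorem of Li, Shangguan, and Wei do not affect the optimal rate, both
affect the optimal size.  When $t$ and $R$ are not coprime, we obtain upper
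and lower bounds whose ratio tends to one as $R$ grows.

The lower bounds show that only error matrices satisfying a stability
condition can contribute to a covering.  The construction uses every stable
error matrix with almost no overlap.  It combines a random sparse set,
Talagrand's inequality, and the covering of a finite plane by its lines
through the origin.
\end{abstract}

\begin{IEEEkeywords}
generalized covering codes, football-pool problem, covering density,
linear codes, transportation polytope, Talagrand's inequality
\end{IEEEkeywords}

\section{Introduction}

The basic problem on covering codes is to find the least number of Hamming
balls of radius $R$ that cover all words of length $n$ over an alphabet
$G_q$ of size $q$ \cite{cohen-covering-codes}.  It is also known as the
football-pool problem \cite{Hamalainen1995}: the centers are betting tickets
for $n$ matches, and whatever the results, some ticket must contain at most
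$R$ mistakes.

In the order-$t$ problem of Elimelech and Schwartz
\cite{elimelech-schwartz}, each match has $t$ results.  The gambler hands in
one ticket for each of the $t$ sequences of results, and the mistakes on all
these tickets must be confined to $R$ matches.  A set of tickets
$C\subseteq G_q^n$ is thus sufficient if every $t\times n$ matrix can be
turned into a matrix with all its rows in $C$ by changing at most $R$
columns.  The least such $R$ is the $t$-th covering radius $R_t(C)$.  This
parameter was first defined for linear codes by Elimelech, Firer, and
Schwartz \cite{elimelech-firer-schwartz}, for whom it measured the number of
accesses needed to answer $t$ linear queries to a database.  See
\cite{alfarano-geometric,alfarano-proof} for its connections with finite
geometry and with generalized Hamming weights.

Write $K_t(n,R,q)$ for the least size of a code $C\subseteq G_q^n$ with
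$R_t(C)\leq R$, and $K_t^{\Lin}(n,R,q)$ for the least size of a linear one.
Comparing volumes gives the sphere-covering bound
\begin{equation}\label{eq:sphere}
K_t(n,R,q)^t\sum_{i=0}^R\binom ni(q^t-1)^i\geq q^{tn}.
\end{equation}
This bound ignores both linearity and the fact that the centers form a
Cartesian power $C^t$.  The question is how much these two constraints cost.

When $R$ is proportional to $n$, neither constraint changes the exponential
rate.  This is due to Cohen and Frankl \cite{Cohen85} for $t=1$, to
Elimelech and Schwartz \cite{elimelech-schwartz} for $t=2$ without
linearity, and to Li, Shangguan, and Wei \cite{li-shangguan-wei} in general.

When $R$ is fixed, one can ask for the size itself, up to a factor $1+o(1)$.
Even for $t=1$ this was settled only recently.  Cohen, Honkala, Litsyn, and
Lobstein \cite[Ch.~12]{cohen-covering-codes} conjectured that
\eqref{eq:sphere} is asymptotically an equality for $t=1$, $q=2$, and every
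fixed $R$.  Kabatiansky and Panchenko \cite{kabatiansky-panchenko} had
proved this for $R=1$, and Krivelevich, Sudakov, and Vu \cite{ksv} came
within a factor $O(R\log R)$.  Kohlmeyer and Kruer \cite{kohlmeyer-kruer}
then found linear codes of radius two whose density tends to one, and the
conjecture was proved independently in \cite{liu,nilsson,hexagon}; see
\cite{liu} for an account of these developments.  To our knowledge, no
asymptotic formula for $K_t(n,R,q)$ was known for any $t\geq2$ and $R\geq1$.

We give such a formula.  Its constant counts the following matrices.  Call a
matrix in $G_q^{t\times R}$ \emph{stable} if it has no zero column and, for
$1\leq u<t$, every submatrix formed by $u$ of its rows has more than $uR/t$
nonzero columns.  Call it \emph{semistable} if the same holds with ``at
least'' in place of ``more than''.  Let $\sigma_q(t,R)$ and
$\overline\sigma_q(t,R)$ be the numbers of stable and semistable matrices.
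A matrix with no zero entry is stable, so both numbers are positive.  They
are equal if $\gcd(t,R)=1$, because $uR/t$ is then not an integer.

Our main result concerns unrestricted codes, that is, codes that need not be
linear.

\begin{theorem}\label{thm:main}
Let $q\geq2$ be a power of two, and fix integers $t,R\geq1$.  As
$n\to\infty$,
\begin{equation}\label{eq:two-sided}
\frac{(1-o(1))\,q^n}{\bigl(\overline\sigma_q(t,R)\binom nR\bigr)^{1/t}}
\leq K_t(n,R,q)\leq
\frac{(1+o(1))\,q^n}{\bigl(\sigma_q(t,R)\binom nR\bigr)^{1/t}}.
\end{equation}
In particular, if $\gcd(t,R)=1$, then
\[
K_t(n,R,q)=(1+o(1))\,
\frac{q^n}{\bigl(\sigma_q(t,R)\binom nR\bigr)^{1/t}}.
\]
\end{theorem}

The lower bound in \eqref{eq:two-sided} and the order of magnitude
$K_t(n,R,q)=\Theta(q^nn^{-R/t})$ hold for every alphabet size.

For coprime $t$ and $R$, the Appendix identifies $\sigma_2(t,R)$ with the
number of nonempty faces of a transportation polytope.  This polytope is a
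point if $t=1$ or $R=1$, and a hexagon if $(t,R)=(2,3)$.  For example,
\[
K_t(n,1,2)\sim\frac{2^n}{n^{1/t}},
\qquad
K_2(n,3,2)\sim\sqrt{\frac6{13}}\cdot\frac{2^n}{n^{3/2}}.
\]
The case $t=1$ of Theorem~\ref{thm:main} is the result of
\cite{liu,nilsson,hexagon} and is not new.  For $t\geq2$ a matrix with a
zero row is not semistable, so $\overline\sigma_q(t,R)<(q^t-1)^R$.  The
sphere-covering bound is therefore never asymptotically tight at a fixed
positive radius and an order $t\geq2$.

The second result separates linear codes from unrestricted ones.  For a
prime power $q$, let $\sigma_q^{\Lin}(t,R)$ be the number of matrices
$A\in\F_q^{t\times R}$ such that $UA$ is semistable for every invertible
$U\in\F_q^{t\times t}$.

\begin{theorem}\label{thm:linear}
Let $q\geq2$ be a power of two, and fix coprime integers $t\geq2$ and
$R\geq1$.  Then
\[
\liminf_{n\to\infty}\frac{K_t^{\Lin}(n,R,q)}{K_t(n,R,q)}
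\geq\left(\frac{\sigma_q(t,R)}{\sigma_q^{\Lin}(t,R)}\right)^{1/t}>1,
\]
where the middle term is $+\infty$ if $\sigma_q^{\Lin}(t,R)=0$.
\end{theorem}

The gap holds at every large length, so it is not caused by the sizes of
linear codes being powers of $q$.  There is no such gap for $t=1$ and $q=2$,
where linear codes are asymptotically optimal along a sequence of lengths
(see \cite{liu}).  For $q=t=2$, the three constants are as follows:
\[
\begin{array}{c|ccc}
R&(q^t-1)^R&\sigma_q(t,R)&\sigma_q^{\Lin}(t,R)\\ \hline
1&3&1&0\\
3&27&13&6\\
5&243&141&90
\end{array}
\]

\subsection{Proof overview.}

Li, Shangguan, and Wei \cite{li-shangguan-wei} observed that error matrices
with too many zeros in some rows obstruct a direct use of Janson's
inequality.  They discarded all but one type class of errors, which is
enough for the rate.  To find the size, we must decide exactly which errors
are useful, and then use all of them.

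\paragraph{The Lower Bounds}
An optimal code has density of order $n^{-R/t}$ in $G_q^n$.  Hence almost no
$u$-tuple of words can be moved into the code by changing fewer than $uR/t$
columns, and almost every target matrix must be covered through a semistable
error.  For a linear code, the same applies to linear combinations of the
rows.  This is the mechanism that singles out balanced subgraphs in random
graphs \cite{erdos-renyi}.  The linear condition is a form of semistability
of codes, a notion studied by Randriambololona \cite{randriambololona}.

\paragraph{The Construction}
We divide most of the coordinates into a bounded number of long blocks and
give every word an address from a bounded set.  An error is described by a
pattern, which specifies the blocks and the columns to be added, and by one
position in each of these blocks.  We allow only a sparse set of addresses,
chosen so that every target has about $Q+1$ usable patterns for a large
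power $Q$ of two.  These patterns are matched with the $Q+1$ lines through
the origin of $\F_Q^2$.  Each target determines a point of $\F_Q^2$, and a
line through this point tells us which pattern to use.  The positions are
then found by solving a linear system.

For $t=1$, the idea of matching disjoint sets of blocks with lines, and of
completing the linear system by random equations, is that of
\cite[Sec.~4]{liu}, where it is also credited to \cite{nilsson,hexagon}.
Two new difficulties arise for $t\geq2$.  First, the point depends on all
$t$ rows of the target, whereas membership in the code must be decided one
row at a time.  We therefore impose on each codeword one condition for every
tuple of addresses that it may have to serve.  Lemma~\ref{lem:image} shows
that, because the patterns are stable, the conditions meant for other tuples
never restrict the target.  Second, the usual way of completing an almost
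covering \cite{ksv,liu} adds codewords for each uncovered word, while here
every word may occur in some uncovered tuple.  We instead cover the missing
lines with reserved blocks, and treat degenerate tuples with a separate
small code.

Section~\ref{sec:preliminaries} fixes the notation and proves the lower
bound in Theorem~\ref{thm:main}.  Section~\ref{sec:patterns} constructs the
families of patterns, and Section~\ref{sec:unrestricted} builds the code
from them.  Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}, and
Section~\ref{sec:conclusion} lists the cases that remain open.

\section{Preliminaries}\label{sec:preliminaries}

Our notation follows \cite{elimelech-schwartz,li-shangguan-wei}.  We put
$[m]=\{1,\ldots,m\}$ and regard the alphabet $G_q$ as an additive abelian
group.  A matrix $\mathbf x$ has entries $x_{ji}$, rows $\overline x_j$, and
columns $\overline x^{(i)}$, and $\mathbf x_S$ consists of its rows with
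indices in $S$.  Its support $\supp(\mathbf x)$ is the set of indices of its
nonzero columns, and its weight is $\wt(\mathbf x)=|\supp(\mathbf x)|$.  The
integers $q\geq2$ and $t,R\geq1$ are fixed throughout, and implied constants
may depend on them.

\paragraph{Generalized Covering Radius and Stability}
For $C\subseteq G_q^n$, let $C^u$ be the set of $u\times n$ matrices with
all rows in $C$.

\begin{definition}
A code $C\subseteq G_q^n$ \emph{covers} a target
$\mathbf x\in G_q^{t\times n}$ if $\wt(\mathbf x-\mathbf c)\leq R$ for some
$\mathbf c\in C^t$.  We write $R_t(C)\leq R$ if $C$ covers every target.
\end{definition}

Being covered does not depend on the order of the rows or on the group
structure of $G_q$.

In this notation, a matrix $A\in G_q^{t\times R}$ of weight $R$ is stable if
\begin{equation}\label{eq:stable}
\wt(A_S)>\frac{|S|R}{t}\qquad(\emptyset\neq S\subsetneq[t]).
\end{equation}
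We also need the complementary form of this condition.  Suppose that $A$ is
stable, that $\emptyset\neq S\subsetneq[t]$, and that the columns of $A$
indexed by a set $T$ vanish outside the rows in $S$.  Then
\begin{equation}\label{eq:costable}
|T|<\frac{|S|R}{t},
\end{equation}
since $R-|T|\geq\wt(A_{[t]\setminus S})>R-|S|R/t$.

\paragraph{A Refined Volume Bound}
The next proposition is the lower bound of Theorem~\ref{thm:main}, for an
arbitrary alphabet.

\begin{proposition}\label{prop:lower}
If $C\subseteq G_q^n$ satisfies $R_t(C)\leq R$ and $\alpha:=|C|/q^n$, then
\[
\alpha^t\,\overline\sigma_q(t,R)\binom nR\geq1-O(n^{-1/t}).
\]
\end{proposition}

\begin{proof}
We may assume that $\alpha^t\binom nR\leq1$, so that $\alpha=O(n^{-R/t})$.
Call a matrix $\mathbf z\in G_q^{u\times n}$, with $1\leq u\leq t$,
\emph{close} to $C$ if $\wt(\mathbf z-\mathbf c)<uR/t$ for some
$\mathbf c\in C^u$.  This weight is then at most $(uR-1)/t$, so the fraction
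of close matrices in $G_q^{u\times n}$ is
\begin{equation}\label{eq:close}
O\bigl(\alpha^un^{(uR-1)/t}\bigr)=O(n^{-1/t}).
\end{equation}
Hence, for all but a fraction $O(n^{-1/t})$ of the targets $\mathbf x$, no
submatrix $\mathbf x_S$ with $\emptyset\neq S\subseteq[t]$ is close to $C$.
Write such a target as $\mathbf c+\mathbf e$ with $\mathbf c\in C^t$ and
$\wt(\mathbf e)\leq R$.  Then $\wt(\mathbf e_S)\geq|S|R/t$ for all $S$.
Thus $\mathbf e$ has exactly $R$ nonzero columns, and they form a semistable
matrix.  There are $|C|^t\,\overline\sigma_q(t,R)\binom nR$ such pairs
$(\mathbf c,\mathbf e)$, which gives the bound.
\end{proof}

\paragraph{Talagrand's Inequality}
We use the following special case of \cite[Theorem~7.7.1]{alon-spencer}.

\begin{lemma}[Talagrand's inequality]\label{lem:talagrand}
Let $X$ be an integer-valued function of finitely many independent random
variables.  Suppose that changing one variable changes $X$ by at most $1$,
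and that whenever $X\geq B$ for a positive integer $B$, there are at most
$tB$ variables whose values alone guarantee $X\geq B$.  Then, for all
positive integers $B$ and all $w>0$,
\[
\Prob\bigl[X\leq B-w\sqrt{tB}\bigr]\;\Prob[X\geq B]\leq e^{-w^2/4}.
\]
\end{lemma}

\section{Families of Disjoint Stable Errors}\label{sec:patterns}

In this section $q=2^k$, $G_q=\F_2^k$, and $\sigma:=\sigma_q(t,R)$.  The
length $n$ plays no role yet.  Fix $0<\delta<1/4$ and an integer $b\geq0$,
and put
\[
c:=8Rt^2+1,\qquad N:=t(c+2).
\]
Let $P$ be a power of two that is sufficiently large in terms of
$q,t,R,\delta,b$, let $Q:=P^t$, and let $M$ be any integer with
\begin{equation}\label{eq:M}
Q^{3t}\leq M<Q^{3t+1}.
\end{equation}
Implied constants may now also depend on $\delta$ and $b$, but not on $P$ or
$M$.

Fewer than $(qM)^{2R}$ nonzero vectors of $G_q^M$ have weight at most $2R$.
Take $d$ with $(qM)^{2R}\leq2^d<2(qM)^{2R}$.  With positive probability, a
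uniformly random homomorphism $G_q^M\to\F_2^d$ vanishes on none of these
vectors.  Fix such a homomorphism $h$, and let $H$ be its image.  Then $h$
is injective on the vectors of weight at most $R$, and
\begin{equation}\label{eq:H}
\binom MR\leq|H|\leq2(qM)^{2R}.
\end{equation}

An \emph{address} is an element of $\Omega:=\F_2^b\times H$, and its first
component is its \emph{label}.  Fix a linear order on the labels, and let
$\mathcal Y$ be the set of tuples $y=(y_1,\ldots,y_t)\in\Omega^t$ whose
labels are strictly increasing.  By \eqref{eq:M} and \eqref{eq:H},
\begin{equation}\label{eq:Y}
|\mathcal Y|\leq\bigl(2^{b+1}(qQ^{4t})^{2R}\bigr)^t\leq Q^c.
\end{equation}

A \emph{pattern} is a matrix $\mathbf e\in G_q^{t\times M}$ of weight $R$
whose nonzero columns form a stable matrix.  All rows of a pattern are
nonzero.  For $y\in\mathcal Y$, a pattern $\mathbf e$, and $j\in[t]$, put
\[
a_j(y,\mathbf e):=y_j+\bigl(0,h(\overline e_j)\bigr)\in\Omega.
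\]
Since the labels in $y$ are distinct and $h$ is injective on rows of
patterns,
\begin{equation}\label{eq:distinct}
a_j(y,\mathbf e)=a_{j'}(y,\mathbf f)
\quad\Longleftrightarrow\quad
j=j'\ \text{ and }\ \overline e_j=\overline f_j.
\end{equation}
In particular, for fixed $y$, two patterns with disjoint supports have no
address in common.

\begin{lemma}\label{lem:matching}
Let $Z\subseteq[M]$ satisfy $|Z|\geq\delta M/(2N)$, let $s$ be an integer
with $\sqrt Q\leq s\leq Q+1$, and define $\xi>0$ by
\begin{equation}\label{eq:xi}
\sigma\binom{|Z|}R\xi^t=(1+\delta)s.
\end{equation}
There is a set $D\subseteq\Omega$ with $|D|\leq(1+\delta)\xi|\Omega|$ such
that, for every $y\in\mathcal Y$, there are $s$ patterns $\mathbf e$ with
pairwise disjoint supports contained in $Z$, each satisfying
$a_j(y,\mathbf e)\in D$ for all $j\in[t]$.
\end{lemma}

\begin{proof}
By \eqref{eq:M} we have $\xi<1$.  Put each address in $D$ independently with
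probability $\xi$.  Fix $y$, and call a pattern $\mathbf e$ \emph{usable} if
its support lies in $Z$ and all $t$ addresses $a_j(y,\mathbf e)$ lie in $D$.
Let $X_0$ be the number of usable patterns, and let $X$ be the largest
number of usable patterns with pairwise disjoint supports.  By
\eqref{eq:distinct} and \eqref{eq:xi}, $\Exp[X_0]=(1+\delta)s$.

Let $\Delta$ be the expected number of ordered pairs of distinct usable
patterns whose supports meet.  Consider distinct patterns supported in $Z$
whose supports meet and which agree in exactly $u$ rows, where $0\leq u<t$.
By \eqref{eq:distinct}, both are usable with probability $\xi^{2t-u}$.
Their supports share at least $(uR+1)/t$ elements: this is clear for $u=0$,
and follows from \eqref{eq:stable} for $u\geq1$.  Therefore
\[
\Delta=O\Biggl(\sum_{u=0}^{t-1}|Z|^{2R-(uR+1)/t}\xi^{2t-u}\Biggr)
=O\Biggl(|Z|^{-1/t}\sum_{u=0}^{t-1}\bigl(|Z|^R\xi^t\bigr)^{2-u/t}\Biggr)
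=O(Q^{-1}),
\]
because $|Z|^{-1/t}=O(Q^{-3})$ and $|Z|^R\xi^t=O(Q)$.

It follows that $X=X_0$ with probability $1-O(Q^{-1})$.  Patterns with
disjoint supports are usable independently, so
$\operatorname{Var}(X_0)\leq\Exp[X_0]+\Delta$.  With
$B:=\lceil(1+\delta/2)s\rceil$, Chebyshev's inequality now gives
$\Prob[X\geq B]\geq1/2$.

Among patterns with disjoint supports, at most one uses any given address.
So adding an address to $D$ or removing one changes $X$ by at most $1$.
Moreover, each usable pattern is certified by $t$ addresses.
Lemma~\ref{lem:talagrand}, with $w=(B-s)/\sqrt{tB}$, gives
\[
\Prob[X\leq s]\leq2\exp\left(-\frac{(B-s)^2}{4tB}\right)
\leq2\exp\left(-\frac{\delta^2\sqrt Q}{32t}\right).
\]
By \eqref{eq:Y}, with probability at least $3/4$ we have $X>s$ for all
$y\in\mathcal Y$.

Finally, $|D|$ is binomial with mean $\xi|\Omega|\geq\xi^t|H|\geq s/\sigma$,
by \eqref{eq:H} and \eqref{eq:xi}.  This mean is large, so
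$|D|\leq(1+\delta)\xi|\Omega|$ with probability at least $3/4$.  Some $D$
has both properties.
\end{proof}

\section{The Unrestricted Case}\label{sec:unrestricted}

We now prove the upper bound in Theorem~\ref{thm:main}.  We first attach
labels to words in such a way that the targets with a repeated label are
cheap to cover.  The remaining targets are then covered with the patterns of
Section~\ref{sec:patterns}.

\subsection{Targets with a Repeated Label}

The following lemma holds for every alphabet.  For $b=0$, its proof is the
standard construction of a set containing a translate of every $t$-tuple in
a product of groups; cf.\ \cite{alon-bukh-sudakov}.

\begin{lemma}\label{lem:labels}
Let $t\geq2$ and $b\geq0$, let $p$ be a prime divisor of $q$, and let
$n_0\leq n$ be sufficiently large in terms of $p,t,R,b$.  There are a
surjective homomorphism $\lambda:G_q^n\to\F_p^b$, depending only on the
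first $n_0$ coordinates, and a code $C^*\subseteq G_q^n$ with
\[
|C^*|\leq tp^{1-b/t}\left(\frac{pR}{n_0}\right)^{R/t}q^n,
\]
such that $C^*$ covers every target in which two rows have the same image
under $\lambda$.
\end{lemma}

\begin{proof}
Fix a surjective homomorphism $\chi:G_q\to\F_p$, and put
$a:=\lfloor\log_p(n_0/R)\rfloor$ and $d:=Ra$.  Index $Rp^a$ of the first
$n_0$ coordinates by $[R]\times\F_p^a$, and define
\[
g(\overline x):=\Biggl(\sum_{v\in\F_p^a}\chi(x_{i,v})\,v\Biggr)_{i\in[R]}
\in\F_p^d.
\]
Every vector of $\F_p^d$ is the image under $g$ of a word of weight at most
$R$.  Let $\lambda$ consist of the first $b$ coordinates of $g$.

Put $w:=\lfloor(d+b)/t\rfloor$.  Since $w\geq b$ and $tw-b\leq d$, there are
sets $B_1,\ldots,B_t\subseteq[d]$ of size $w$ such that $B_1\cap B_2=[b]$
and all other pairs are disjoint.  Let $C^*$ be the set of words
$\overline x$ for which $g(\overline x)$ vanishes on at least one $B_j$.
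Then $|C^*|\leq tp^{-w}q^n$, and the stated bound follows from
$p^d\geq(n_0/(pR))^R$.

Let $\mathbf x$ be a target with, say,
$\lambda(\overline x_1)=\lambda(\overline x_2)$.  Some vector of $\F_p^d$
agrees with $g(\overline x_j)$ on $B_j$ for every $j$.  Write it as
$g(\overline e)$ with $\wt(\overline e)\leq R$.  Then
$\overline x_j-\overline e\in C^*$ for every $j$, so $\mathbf x$ is covered.
\end{proof}

With $b=0$ and $n_0=n$, the code $C^*$ covers every target.  For $t=1$, the
kernel of $g$ does so.  Together with Proposition~\ref{prop:lower}, this
gives $K_t(n,R,q)=\Theta(q^nn^{-R/t})$ for every $q$.

\subsection{The Code of a Zone}\label{subsec:zone}

From now on $G_q=\F_2^k$.  Fix $0<\delta<1/4$.  If $t=1$, put $b:=0$, and
otherwise choose $b$ with $2t\,2^{-b/t}(2R/\delta)^{R/t}\leq\delta$.  Then
fix $P$ and $Q=P^t$ as in Section~\ref{sec:patterns}.  For large $n$, define
integers $m$ and $M$ by
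\[
Q^{3t+m}\leq(1-\delta)n<Q^{3t+m+1},
\qquad M:=\bigl\lfloor(1-\delta)nQ^{-m}\bigr\rfloor.
\]
Then \eqref{eq:M} holds, and we take $h$, $\Omega$, and $\mathcal Y$ from
Section~\ref{sec:patterns}.  As $n\to\infty$ we have $m\to\infty$, while
$|\mathcal Y|\leq Q^c$ stays bounded.  So we may assume that
\begin{equation}\label{eq:m-large}
m\geq(2k+t)\,t\,|\mathcal Y|+R.
\end{equation}

Let $V:=\F_Q^m$ and $n_0:=n-MQ^m\geq\delta n$.  The first $n_0$ coordinates
carry the label $\lambda$ of Lemma~\ref{lem:labels}, and by the choice of
$b$,
\begin{equation}\label{eq:repair-size}
|C^*|\leq\delta q^nn^{-R/t}.
\end{equation}
For $t=1$, the label is trivial and we put $C^*:=\emptyset$.  The other
coordinates are indexed by $[M]\times V$, and $\{i\}\times V$ is the $i$-th
\emph{block}.  The address of a word is
\[
\ad(\overline x):=\Biggl(\lambda(\overline x),\;
h\Bigl(\sum_{v\in V}x_{1,v},\ldots,\sum_{v\in V}x_{M,v}\Bigr)\Biggr).
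\]
The map $\ad:G_q^n\to\Omega$ is a surjective homomorphism.

\paragraph{Test Functions}
Let $\Theta$ be the space of additive maps $G_q^t\to\F_Q^2$.  It has
dimension $2kt$ over $\F_Q$.  For $y\in\mathcal Y$, $i\in[M]$, and $v\in V$,
we shall choose $\theta_{y,i,v}\in\Theta$, depending $\F_Q$-linearly on $v$.
We shall also choose offsets $\beta_{y,j}\in\F_Q^2$ for $j\in[t]$.  Writing
$\iota_j:G_q\to G_q^t$ for the inclusion of the $j$-th factor, put
\[
T_{y,j}(\overline x):=\beta_{y,j}
+\sum_{i\in[M]}\sum_{v\in V}\theta_{y,i,v}\bigl(\iota_j(x_{i,v})\bigr)
\in\F_Q^2.
\]
A \emph{line} is a one-dimensional subspace of $\F_Q^2$.  There are $Q+1$
lines, and their union is $\F_Q^2$.

\paragraph{Zones}
A \emph{zone} consists of a set $Z\subseteq[M]$, a set $D\subseteq\Omega$,
and a collection of \emph{selected} triples $(y,\mathbf e,\ell)$.  In each
triple, $y\in\mathcal Y$, $\ell$ is a line, and $\mathbf e$ is a pattern
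supported in $Z$ with $a_j(y,\mathbf e)\in D$ for all $j$.  Two different
selected triples with the same $y$ are required to have disjoint supports
and different lines.

Given a zone, we choose the maps $\theta_{y,i,v}$ with $i\in Z$ as follows.
Put
\[
\Theta_{y,i}:=
\begin{cases}
\{\theta\in\Theta\mid\theta(\overline e^{(i)})\in\ell\},
&\text{if }i\in\supp(\mathbf e)\text{ for a selected }(y,\mathbf e,\ell),\\
\Theta,&\text{otherwise}.
\end{cases}
\]
This is well defined because the supports are disjoint.  For each $i\in Z$,
let
\begin{equation}\label{eq:onto}
V\longrightarrow\bigoplus_{y\in\mathcal Y}\Theta_{y,i},
\qquad v\longmapsto(\theta_{y,i,v})_{y\in\mathcal Y},
\end{equation}
be any $\F_Q$-linear surjection.  One exists by \eqref{eq:m-large}.

For $a\in D$, define
\[
\mathcal I(a):=\{(y,j,\ell)\mid a_j(y,\mathbf e)=a
\text{ for some selected }(y,\mathbf e,\ell)\}.
\]
By \eqref{eq:distinct}, each $y$ occurs in at most one member of
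$\mathcal I(a)$.  Hence
\[
z_a:=Rm+1-t|\mathcal I(a)|>Rm-t|\mathcal Y|>0.
\]
Regard $\F_P$ as a subfield of $\F_Q$.  For all $a\in D$ and $i\in Z$,
choose independently a uniformly random map
$F_{a,i}:G_q\times V\to\F_P^{z_a}$ that is additive in the first argument
and $\F_P$-linear in the second.  If $g\neq0$ and $v\neq0$, then
$F_{a,i}(g,v)$ is uniform on $\F_P^{z_a}$.  With an offset
$\gamma_a\in\F_P^{z_a}$, put
\[
F_a(\overline x):=\gamma_a+\sum_{i\in Z}\sum_{v\in V}F_{a,i}(x_{i,v},v).
\]

The \emph{code of the zone} is the set of words $\overline x$ whose address
$a=\ad(\overline x)$ belongs to $D$ and which satisfy
\begin{equation}\label{eq:code}
T_{y,j}(\overline x)\in\ell\quad\text{for all }(y,j,\ell)\in\mathcal I(a),
\qquad F_a(\overline x)=0.
\end{equation}
This code also depends on the offsets and on the maps $\theta_{y,i,v}$ with
$i\notin Z$.  The three lemmas below hold for every choice of these.

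\subsection{The Targets Covered by One Pattern}

Fix a zone and a selected triple $(y,\mathbf e,\ell)$.  Put
$I:=\supp(\mathbf e)$ and $a_j:=a_j(y,\mathbf e)$.  For
$\vec v=(v_i)_{i\in I}\in V^I$, let $\mathbf e[\vec v]\in G_q^{t\times n}$
be the error matrix with the column $\overline e^{(i)}$ at the coordinate
$(i,v_i)$ for each $i\in I$, and with zero columns elsewhere.  Its effect on
the test functions in \eqref{eq:code} is described by the $\F_Q$-linear map
\[
\Phi:V^I\longrightarrow
W:=\bigoplus_{j=1}^t\ \bigoplus_{(y',j',\ell')\in\mathcal I(a_j)}
\F_Q^2/\ell',
\]
whose component indexed by $j$ and $(y',j',\ell')$ is
\[
\sum_{i\in I}\theta_{y',i,v_i}\bigl(\iota_{j'}(e_{ji})\bigr)+\ell'.
\]
For each $j$ we have $(y,j,\ell)\in\mathcal I(a_j)$.  Let $W_0$ be the
hyperplane of $W$ on which these $t$ components sum to zero in
$\F_Q^2/\ell$.

\begin{lemma}\label{lem:image}
The image of $\Phi$ is $W_0$.
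\end{lemma}

\begin{proof}
The $t$ distinguished components of $\Phi(\vec v)$ sum to the class of
$\sum_{i\in I}\theta_{y,i,v_i}(\overline e^{(i)})$, and every term lies in
$\ell$.  So the image is contained in $W_0$.  It remains to show that a
linear functional on $W$ that vanishes on the image also vanishes on $W_0$.

Take such a functional, fix $y'\in\mathcal Y$, and consider its components
that belong to $y'$.  There is at most one for each $j$.  Let $J$ be the set
of $j$ for which this component exists and is nonzero, and suppose that
$J\neq\emptyset$.  For $j\in J$, the component is indexed by some
$(y',\varphi(j),\ell_j)\in\mathcal I(a_j)$, and we view it as a linear
functional $\psi_j$ on $\F_Q^2$ with kernel $\ell_j$.  The addresses
$y'_{\varphi(j)}$, $a_j$, and $y_j$ have the same label, so
$\varphi:J\to[t]$ is strictly increasing.  Since the maps \eqref{eq:onto}
are surjective, for every $i\in I$ the functional
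\begin{equation}\label{eq:local}
\theta\longmapsto
\sum_{j\in J}\psi_j\Bigl(\theta\bigl(\iota_{\varphi(j)}(e_{ji})\bigr)\Bigr)
\end{equation}
vanishes on $\Theta_{y',i}$.

Let $\psi$ be one of the $\psi_j$, and put
\[
S:=\{j\in J\mid\psi_j=\psi\},\qquad T:=\supp(\mathbf e_S).
\]
There is exactly one selected triple of the form $(y',\mathbf f,\ker\psi)$,
and by the definition of $\mathcal I(a_j)$,
\begin{equation}\label{eq:same-address}
a_{\varphi(j)}(y',\mathbf f)=a_j\qquad(j\in S).
\end{equation}
We claim that, for every $i\in T$,
\begin{equation}\label{eq:column}
\overline f^{(i)}=\sum_{j\in S}\iota_{\varphi(j)}(e_{ji}).
\end{equation}

To prove this, note that an element of $\Theta$ is specified freely by its
values on the $kt$ standard basis vectors of $G_q^t=\F_2^{kt}$.  A functional
on $\Theta$ is therefore a list of $kt$ functionals on $\F_Q^2$, one for each
bit position.  The list of \eqref{eq:local} has $\psi_j$ at the nonzero bits
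of $\iota_{\varphi(j)}(e_{ji})$, for $j\in J$, and zero elsewhere.  As
$i\in T$, the list contains $\psi$, so $\Theta_{y',i}\neq\Theta$.  Thus
$i\in\supp(\mathbf f')$ for some selected triple $(y',\mathbf f',\ell')$.
The functional \eqref{eq:local} vanishes on the hyperplane $\Theta_{y',i}$,
so its list has a single functional $\psi'$ with kernel $\ell'$ at the
nonzero bits of the $i$-th column of $\mathbf f'$, and zero elsewhere.
Comparing the two descriptions gives $\psi'=\psi$, and hence
$\mathbf f'=\mathbf f$.  Comparing the positions at which $\psi$ occurs then
gives \eqref{eq:column}.

By \eqref{eq:column}, we have $T\subseteq\supp(\mathbf f)$, and the columns
of $\mathbf f$ indexed by $T$ vanish outside the $|S|$ rows in $\varphi(S)$.
If $S\neq[t]$, then \eqref{eq:costable} for $\mathbf f$ gives $|T|<|S|R/t$,
whereas \eqref{eq:stable} for $\mathbf e$ gives $|T|>|S|R/t$.  Hence
$S=[t]$.  It follows that $\varphi$ is the identity and $T=I$.  Both patterns
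have weight $R$, so \eqref{eq:column} gives $\mathbf f=\mathbf e$, and then
\eqref{eq:same-address} gives $y'=y$.

We have shown that all components with $y'\neq y$ are zero and that the $t$
components with $y'=y$ are equal.  Such a functional vanishes on $W_0$.
\end{proof}

Since $[\F_Q:\F_P]=t$, Lemma~\ref{lem:image} gives
\begin{equation}\label{eq:kernel}
\dim_{\F_P}\ker\Phi=t\Biggl(Rm-\sum_{j=1}^t|\mathcal I(a_j)|+1\Biggr)
=\sum_{j=1}^tz_{a_j}.
\end{equation}
Call the selected triple \emph{good} if the $\F_P$-linear map
\[
\Psi:V^I\longrightarrow\bigoplus_{j=1}^t\F_P^{z_{a_j}},
\qquad
\Psi(\vec v):=\Biggl(\sum_{i\in I}F_{a_j,i}(e_{ji},v_i)\Biggr)_{j\in[t]},
\]
is a bijection when restricted to $\ker\Phi$, and \emph{bad} otherwise.
This property does not involve the offsets or the blocks outside $Z$.

\begin{lemma}\label{lem:good}
Each selected triple is bad with probability at most $4/P$.  For the
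selected triples with a given $y$, these events are mutually independent.
\end{lemma}

\begin{proof}
Triples with the same $y$ have no address in common, so they involve
disjoint sets of random maps $F_{a,i}$.  This proves the independence.

We bound the expected number of nonzero $\vec v\in\ker\Phi$ with
$\Psi(\vec v)=0$.  For $\vec v\neq0$, put
\[
T:=\{i\in I\mid v_i\neq0\},\qquad
S:=\{j\in[t]\mid e_{ji}\neq0\text{ for some }i\in T\}.
\]
Both sets are nonempty.  The addresses $a_j$ are distinct, so the components
of $\Psi(\vec v)$ with $j\in S$ are independent and uniform, and the other
components vanish.  Hence
\[
\Prob[\Psi(\vec v)=0]=P^{-\sum_{j\in S}z_{a_j}}.
\]
By \eqref{eq:kernel}, the vectors of $\ker\Phi$ with $S=[t]$ contribute at
most $1$ in total.  If $S\neq[t]$, then $t|T|\leq|S|R-1$ by
\eqref{eq:costable}.  The vectors with one such set $T$ therefore contribute
at most
\[
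P^{tm|T|-|S|(Rm-t|\mathcal Y|)}\leq P^{-m+t^2|\mathcal Y|}\leq2^{-R},
\]
by \eqref{eq:m-large}.  There are at most $2^R$ sets $T$, so the expected
number is at most $2$.

If the triple is bad, then by \eqref{eq:kernel} the restriction of $\Psi$ to
$\ker\Phi$ is not injective, and there are at least $P-1$ such vectors.
This has probability at most $2/(P-1)\leq4/P$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $(y,\mathbf e,\ell)$ is good, then the code of the zone covers every
target $\mathbf x$ such that
\[
\ad(\overline x_j)=y_j\quad(j\in[t]),
\qquad
\sum_{j=1}^tT_{y,j}(\overline x_j)\in\ell.
\]
\end{lemma}

\begin{proof}
For every $\vec v\in V^I$, the $j$-th row of $\mathbf x+\mathbf e[\vec v]$
has address $a_j\in D$.  Let $w\in W$ have the component
$T_{y',j'}(\overline x_j)+\ell'$ at the index given by $j$ and
$(y',j',\ell')$.  As the characteristic is two, all $t$ rows satisfy
\eqref{eq:code} if and only if
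\[
\Phi(\vec v)=w,\qquad
\Psi(\vec v)=\bigl(F_{a_j}(\overline x_j)\bigr)_{j\in[t]}.
\]
By hypothesis $w\in W_0$, so by Lemma~\ref{lem:image} the solutions of the
first equation form a coset of $\ker\Phi$.  Since the triple is good, this
coset contains a solution of the second equation.  The corresponding error
$\mathbf e[\vec v]$ has weight $R$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}.  For the upper bound, keep
the parameters of Subsection~\ref{subsec:zone}.  Partition $[M]$ into sets
$Z_0,Z_1,\ldots,Z_N$ with $|Z_r|=\lfloor\delta M/N\rfloor$ for $r\geq1$, so
that $|Z_0|\geq(1-\delta)M$.  Put
\[
s_0:=Q+1,\qquad s_1=\cdots=s_N:=\bigl\lceil Q/\sqrt P\,\bigr\rceil\geq\sqrt Q.
\]
For each $r$, Lemma~\ref{lem:matching} applied to $Z_r$ and $s_r$ gives a
number $\xi_r$, a set $D_r$, and, for every $y\in\mathcal Y$, a family
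$\mathcal M_r(y)$ of $s_r$ patterns with disjoint supports.  We make
$(Z_r,D_r)$ into a zone, first for $r=0$ and then for $r\geq1$.  The zones
share the test functions $T_{y,j}$, and each has its own sets
$\mathcal I(a)$ and functions $F_a$.

In zone $0$, for every $y$, match the patterns of $\mathcal M_0(y)$
bijectively with the $Q+1$ lines, and select the resulting triples.  Let
$\mathcal L(y)$ be the set of lines whose triple is bad.  By
Lemma~\ref{lem:good},
\[
\Prob\bigl[|\mathcal L(y)|\geq s_1\bigr]
\leq\binom{Q+1}{s_1}\left(\frac4P\right)^{s_1}
\leq\left(\frac{8e}{\sqrt P}\right)^{s_1}\leq2^{-\sqrt Q}.
\]
By \eqref{eq:Y}, we can fix the random maps of zone $0$ so that
$|\mathcal L(y)|\leq s_1$ for all $y$.

In each zone $r\geq1$, for every $y$, assign to the lines of $\mathcal L(y)$
distinct patterns of $\mathcal M_r(y)$, and select the resulting triples.
The maps $\theta_{y,i,v}$ with $i\in Z_r$ are chosen only at this point,
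which does not affect the goodness of any triple in zone $0$.  Choose the
random maps of the $N$ zones independently.  The probability that, for some
$y$ and some $\ell\in\mathcal L(y)$, all $N$ corresponding triples are bad
is at most
\[
Q^c(Q+1)\left(\frac4P\right)^N=\frac{4^N(Q+1)}{Q^2}<1.
\]
Fix the maps so that this does not happen.  Then every pair $(y,\ell)$
occurs in a good triple of some zone.

Let $C_r$ be the code of zone $r$, and put
$C:=C^*\cup C_0\cup\cdots\cup C_N$.  We check that $R_t(C)\leq R$ for every
choice of the offsets.  A target with a repeated label is covered by $C^*$.
In any other target $\mathbf x$, reorder the rows so that their labels
increase, and let $y\in\mathcal Y$ be the tuple of their addresses.  The
point $\sum_jT_{y,j}(\overline x_j)$ lies on some line $\ell$.  Some triple
$(y,\mathbf e,\ell)$ is good, so $\mathbf x$ is covered by
Lemma~\ref{lem:cover}.

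It remains to bound the size.  Choose all offsets independently and
uniformly.  For a word with address $a\in D_r$, the conditions
\eqref{eq:code} of zone $r$ involve different offsets, so they hold together
with probability $Q^{-|\mathcal I(a)|}P^{-z_a}=P^{-(Rm+1)}$.  Each address
belongs to $q^n/|\Omega|$ words.  Hence some choice of the offsets gives
\[
\frac1{q^n}\sum_{r=0}^N|C_r|
\leq(1+\delta)P^{-(Rm+1)}\sum_{r=0}^N\xi_r
\leq(1+\delta)^2P^{-(Rm+1)}\xi_0.
\]
The last step uses that $P$ is large and that $(\xi_r/\xi_0)^t=O(P^{-1/2})$
for $r\geq1$, by \eqref{eq:xi}.

Since $MQ^m\geq(1-\delta)n-Q^m$ and $Q^m\leq nQ^{-3t}$, we have
$(|Z_0|-R)Q^m\geq(1-3\delta)n$.  Thus
$\binom{|Z_0|}RQ^{Rm}\geq(1-3\delta)^R\binom nR$, and \eqref{eq:xi} gives
\[
\bigl(P^{-(Rm+1)}\xi_0\bigr)^t
=\frac{(1+\delta)(Q+1)}{Q\,\sigma\binom{|Z_0|}RQ^{Rm}}
\leq\frac{(1+\delta)^2}{(1-3\delta)^R\,\sigma\binom nR}.
\]
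Together with \eqref{eq:repair-size}, this shows that, for all sufficiently
large $n$,
\[
\frac{K_t(n,R,q)}{q^n}
\leq\frac{(1+\delta)^{2+2/t}}{(1-3\delta)^{R/t}}
\left(\sigma\binom nR\right)^{-1/t}+\delta n^{-R/t}.
\]
As $\delta$ can be taken arbitrarily small, the upper bound in
\eqref{eq:two-sided} follows.
\end{proof}

\section{The Linear Case}\label{sec:linear}

Let $q$ be a prime power and $G_q=\F_q$.  If $C\leq\F_q^n$, then $C^t$ is
invariant under left multiplication by invertible matrices.  This rules out
more errors than in the unrestricted case.

\begin{proposition}\label{prop:linear}
Fix $L>0$.  Suppose that $C\leq\F_q^n$ satisfies $R_t(C)\leq R$, and that
$\alpha:=|C|/q^n$ satisfies $\alpha^t\binom nR\leq L$.  Then
\[
\alpha^t\,\sigma_q^{\Lin}(t,R)\binom nR\geq1-O(n^{-1/t}),
\]
where the implied constant also depends on $L$.
\end{proposition}

\begin{proof}
Let $\mathbf x$ be a uniformly random target.  For each invertible
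$U\in\F_q^{t\times t}$ and each nonempty $S\subseteq[t]$, the matrix
$(U\mathbf x)_S$ is uniform on $\F_q^{|S|\times n}$.  By \eqref{eq:close},
it is close to $C$ with probability $O(n^{-1/t})$.  The number of pairs
$(U,S)$ is bounded, so with probability $1-O(n^{-1/t})$ none of these
matrices is close to $C$.

In that case, write $\mathbf x=\mathbf c+\mathbf e$ with $\mathbf c\in C^t$
and $\wt(\mathbf e)\leq R$.  Since $U\mathbf c\in C^t$, we have
$\wt((U\mathbf e)_S)\geq|S|R/t$ for all $U$ and $S$.  Hence $\mathbf e$ has
exactly $R$ nonzero columns, and they form one of the matrices counted by
$\sigma_q^{\Lin}(t,R)$.  Counting the pairs $(\mathbf c,\mathbf e)$ gives
the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $L$ is arbitrary, Proposition~\ref{prop:linear} gives
\[
\liminf_{n\to\infty}\left(\frac{K_t^{\Lin}(n,R,q)}{q^n}\right)^t\binom nR
\geq\frac1{\sigma_q^{\Lin}(t,R)},
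\]
with $1/0=+\infty$.  By Theorem~\ref{thm:main}, the same expression with
$K_t$ in place of $K_t^{\Lin}$ tends to $1/\sigma_q(t,R)$.  This proves the
first inequality.

Every matrix counted by $\sigma_q^{\Lin}(t,R)$ is semistable, and hence
stable because $\gcd(t,R)=1$.  The all-one matrix is stable but is not
counted, since subtracting its first row from its second produces a zero
row.  Therefore $\sigma_q^{\Lin}(t,R)<\sigma_q(t,R)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For coprime order and radius and for alphabets of size $2^k$, we have found
the asymptotic number of tickets in the order-$t$ football-pool problem.  It
is given by the sphere-covering bound with the ball replaced by its stable
part, and for $t\geq2$ linear codes cannot attain it.

Both corrections to the volume bound fade as the radius grows.  A uniformly
random nonzero column vanishes on $u$ given rows, where $0<u<t$, with
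probability $(q^{t-u}-1)/(q^t-1)<1-u/t$.  By the law of large numbers, each
of $\sigma_q(t,R)$, $\overline\sigma_q(t,R)$, and $\sigma_q^{\Lin}(t,R)$ is
therefore $(1-o(1))(q^t-1)^R$ as $R\to\infty$ with $q$ and $t$ fixed.  In
particular, the ratio of the two bounds in \eqref{eq:two-sided} tends to one.

Several cases are not settled here.  When $\gcd(t,R)>1$, we do not know how
much the semistable matrices that are not stable contribute.  When $q$ is
not a power of two, we have only the lower bound and the order of magnitude.
The proof of Lemma~\ref{lem:image} uses that $1$ is the only nonzero scalar
of $\F_2$, and in odd characteristic it does not separate a pattern from
those obtained by rescaling its columns.  For linear codes with
$t\geq2$, we do not know whether Proposition~\ref{prop:linear} is tight when
$R>t$ and $\gcd(t,R)=1$.  Finally, our results concern fixed $R$, and they
do not sharpen the estimates of \cite{li-shangguan-wei} for radii
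proportional to $n$.

\appendix[Stable Matrices and Transportation Polytopes]

Let $\mathcal P_{t,R}$ be the polytope of nonnegative real $t\times R$
matrices with all row sums equal to $R$ and all column sums equal to $t$.
We count the polytope itself among its faces.

\begin{proposition}
If $\gcd(t,R)=1$, then
\[
\sigma_q(t,R)=\sum_{\mathcal F}(q-1)^{\dim\mathcal F+t+R-1},
\]
where $\mathcal F$ runs over the nonempty faces of $\mathcal P_{t,R}$.  In
particular, $\sigma_2(t,R)$ is the number of these faces.
\end{proposition}

\begin{proof}
Stability of a matrix depends only on the set
$\Gamma\subseteq[t]\times[R]$ of positions of its nonzero entries, which we
view as a bipartite graph.  The nonempty faces of $\mathcal P_{t,R}$
correspond bijectively to the graphs that arise from its points.  We show
that these are exactly the stable graphs.

A point of $\mathcal P_{t,R}$ has no zero column.  Any $u$ of its rows have
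total sum $uR$, so they meet at least $uR/t$ columns.  Its graph is thus
semistable, and stable by coprimality.

Conversely, let $\Gamma$ be stable and let $(j,i)\in\Gamma$.  Replace each
row vertex by $R$ copies and each column vertex by $t$ copies, and delete
one copy of $j$ and one copy of $i$.  A set of row copies coming from
exactly $u$ rows, with $0<u<t$, has at most $uR$ elements.  By
\eqref{eq:stable}, it had at least $uR+1$ neighbors before the deletion, so
it has at least $uR$ afterwards.  A set coming from all $t$ rows is adjacent
to every column copy.  By Hall's theorem there is a perfect matching.
Restoring the deleted pair and counting the matching edges above each
position gives a point of $\mathcal P_{t,R}$ that vanishes outside $\Gamma$
and is positive at $(j,i)$.  The average of these points over
$(j,i)\in\Gamma$ has graph $\Gamma$.

A stable graph is connected.  Indeed, it has no isolated vertices, and a
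component with $u<t$ rows would have more than $uR/t$ columns by
\eqref{eq:stable} and fewer than $uR/t$ by \eqref{eq:costable}.  The row and
column sums therefore impose $t+R-1$ independent equations on the entries in
$\Gamma$, and the corresponding face has dimension $|\Gamma|-(t+R-1)$.
Exactly $(q-1)^{|\Gamma|}$ matrices over $G_q$ have graph $\Gamma$, which
proves the formula.
\end{proof}

\end{document}
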